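\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.78,vscale=0.8]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{inttheorem}{Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
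\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\bT}{{}^{b}T}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Actions of diffeomorphism groups on highly connected closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 If the diffeomorphism group of a closed manifold $M$ acts on a manifold $N$ with $\dim N<2\dim M$, then $N$ fibres over $M$ by a theorem of Chen and Mann. We determine what remains of this statement without the bound on the dimension. In the first part we show that for every $k$ the group $\Diff(M)$ acts smoothly and faithfully on a closed $k$-connected manifold. Thus $N$ need not fibre over $M$, not even up to coverings. The proof rests on an equivariant surgery that requires no invariant tubular neighbourhoods. In the second part we show that a branched version of the statement holds in all dimensions.
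\end{abstract}

\tableofcontents

\section*{Introduction}

A closed manifold is determined by its diffeomorphism group \cite{Fil82}. Much less is known about embeddings of one diffeomorphism group into another. Rubin \cite{Rub89} asked under which assumptions an embedding between the homeomorphism groups of two spaces forces the first space to be some kind of continuous image of the second. For diffeomorphism groups the study of such questions goes back to Ghys \cite{Ghy91}. Let $M$ and $N$ be closed and connected, and let $\Diff_0$ denote the identity component. Hurtado \cite{Hur15} proved that a non-trivial homomorphism $\Diff_0(M)\to\Diff_0(N)$ is continuous and can only exist if $\dim N\geq \dim M$. Chen and Mann \cite[Theorem 1.3]{CM23} then classified the possible orbits, which are built from jet bundles over configuration spaces of $M$. They also answered the smooth version of Rubin's question in a range of dimensions \cite[Theorem 1.2]{CM23}: if $\dim N<2\dim M$, then $N$ is a topological fibre bundle over $M$. How orbits can fit together in general is posed as a problem in the introduction of their paper.

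In this paper we decide whether $N$ has to fibre over $M$ when no bound on its dimension is imposed. The familiar actions on closed manifolds come from powers of $M$, natural bundles, coverings, blow-ups and free quotients by finite groups. Each of them has a finite covering that maps equivariantly to $M$, and hence fibres over $M$. We first show that this pattern is misleading, by constructing actions on manifolds that share no low-degree homotopy with $M$. Afterwards we show that a fibration over $M$ always exists if one allows the covering to be branched.\medskip

Here are the precise statements. Throughout, $M$ is a closed connected manifold of dimension $n\geq 1$.

\begin{inttheorem}\label{thm:A}
 For every $k\in\N$ the group $\Diff(M)$ acts smoothly and faithfully on a closed, parallelisable and $k$-connected manifold.
\end{inttheorem}

No algebraic property of $\Diff(M)$ enters the proof, and the result passes to every group that acts faithfully by diffeomorphisms on a closed connected manifold. For a compact Lie group one could simply take a Stiefel manifold, but $\Diff_0(M)$ has no non-trivial finite-dimensional representation.

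We prove Theorem \ref{thm:A} by killing homotopy groups one at a time, as in Milnor's framed surgery \cite{Mil61}. There are two difficulties. The first is that there are no invariant spheres on which to operate. We use diagonals instead. If the group acts on a $(k-1)$-connected manifold $Y$, we assemble a $k$-connected space from $Y$, $Y^2$ and $Y^3$, using only diagonal maps and cyclic permutations. This is a finite variant of the argument by which the space of finite subsets of a connected manifold is weakly contractible, cf.\ \cite{CN85} and \cite[3.4.1]{BD04}.

The second difficulty is that these diagonals have no invariant tubular neighbourhoods, and that their normal bundles do not match. Blowing up an invariant submanifold and gluing along the new boundary is a technique of Katok and Lewis \cite{KL96}, see also \cite{Fis08}. It requires the normal actions on the two sides to agree. We remove this requirement by inserting a neck along which the normal action is deformed to the trivial one. Such a deformation is available on a flag bundle over $M$, where the derivative of the action is triangular. The technical core of the paper, Theorem \ref{thm:glue}, says that the derivative of the glued action can again be deformed in this way, so that the procedure can be repeated.

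Theorem \ref{thm:A} gives the negative half of our answer.

\begin{inttheorem}\label{thm:B}
 \begin{enumerate}
  \item There is a closed simply connected manifold $N$ with a smooth faithful action of $\Diff(M)$ which is not a topological fibre bundle over $M$, nor over any other manifold of dimension between $1$ and $n$. It admits no continuous $\Diff_0(M)$-equivariant map to $M$.
  \item For every finite connected CW complex $K$ and every $k\in\N$, the group $\Diff(M)$ acts smoothly and faithfully on a closed manifold that admits a $k$-connected map to $K$.
 \end{enumerate}
\end{inttheorem}

In particular, the existence of an action puts no restriction on the fundamental group of $N$, or on its homotopy type in any fixed range of degrees. For the positive half, let $\exp_d(M)$ be the space of non-empty subsets of $M$ with at most $d$ elements, equipped with the Hausdorff metric.

\begin{inttheorem}\label{thm:C}
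 Let $\Diff_0(M)$ act non-trivially by diffeomorphisms on a connected manifold $N$ without boundary. Assume that the action is smooth or that $N$ is closed, and set $d=\lfloor \dim N/n\rfloor$. Then there is a continuous equivariant map $F\colon N\to\exp_d(M)$. For the space
 \[
  \widehat N=\{(y,x)\in N\times M\mid x\in F(y)\},
 \]
 the projection to $N$ is open, closed, surjective and at most $d$-to-one, and the projection to $M$ is a topological fibre bundle.
\end{inttheorem}

For $d=1$ one has $\widehat N=N$ and recovers the fibration of Chen and Mann. The finite set $F(y)$ is already visible in their classification of orbits. What Theorem \ref{thm:C} adds is its continuity across orbits in all dimensions. By Theorem \ref{thm:B} the branching cannot be avoided. Conversely, Theorem \ref{thm:C} implies that the manifold in Theorem \ref{thm:A} cannot in general be a sphere (Corollary \ref{cor:sphere}).

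All our results concern diffeomorphism groups. The construction uses derivatives in an essential way and says nothing about Rubin's question for homeomorphism groups.

\section{Smooth actions and concordances of equivariant vector bundles}\label{sec:conc}

This section fixes conventions and introduces the class of actions on which our induction runs. Up to the end of Section \ref{sec:construct}, and in the appendix, $G$ is a Lie group modelled on a Fr\'echet space, for instance $\Diff(M)$ or a discrete group. All other manifolds are finite-dimensional.

We call an action of $G$ on a manifold $Y$, possibly with boundary or corners, \emph{smooth} if $(u,y)\mapsto g_u y$ is smooth for every smooth family $(g_u)$ in $G$ with finite-dimensional parameter $u$. If $Y$ has no boundary, this is equivalent to the smoothness of $G\times Y\to Y$, because smoothness on Fr\'echet manifolds can be tested along curves \cite{KM97}. We then call $Y$ a \emph{$G$-manifold}. The parameter $u$ is suppressed in local computations. A \emph{$G$-bundle} is a real vector bundle over a $G$-manifold with a smooth and fibrewise linear lift of the action. Unless stated otherwise, $G$ acts trivially on intervals, on the spheres $\bS^a$ and on the discs $\bD^a$. The \emph{trivial} $G$-bundle $\uR^a$ is $Y\times\R^a$, with $G$ acting on the first factor only.

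\begin{definition}\label{def:tame}
 \begin{enumerate}
  \item A \emph{concordance} over $Y$ is a $G$-bundle $\cE$ over $Y\times[0,1]$. We write $\cE_s$ for its restriction to $Y\times\{s\}$. Two $G$-bundles are \emph{concordant} if they are isomorphic to $\cE_0$ and $\cE_1$ for some concordance $\cE$.
  \item A $G$-bundle is \emph{inert} if it is isomorphic to a $G$-subbundle of a trivial one.
  \item A closed $G$-manifold is \emph{tame} if its tangent bundle is concordant to an inert bundle.
 \end{enumerate}
\end{definition}

\begin{remark}\label{rem:inert}
 After reparametrisation a concordance is constant near both ends, so being concordant is an equivalence relation. It is compatible with direct sums and with equivariant pullbacks. Concordant bundles are isomorphic as vector bundles, but in general not as $G$-bundles.

 An inert bundle has an invariant Euclidean metric and an inert complement in a trivial bundle. The pullback of any vector bundle under a $G$-invariant map is inert. Finally, suppose that $Y$ has a finite cover by invariant open sets with a subordinate invariant partition of unity $(\chi_i)$. If a $G$-bundle has equivariant embeddings $j_i$ into trivial bundles over these sets, then $(\chi_i j_i)_i$ shows that it is inert.
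\end{remark}

There are two elementary ways of producing concordances.

\begin{lemma}\label{lem:basic}
 \begin{enumerate}
  \item Let $0\to E'\to E\to E''\to 0$ be an exact sequence of $G$-bundles. Choose a splitting, not necessarily equivariant, and write the action of $g$ on $E'\oplus E''$ as
  \[
   (\xi',\xi'')\mapsto(g\xi'+\gamma_g\xi'',\,g\xi'').
  \]
  If $\chi$ is a smooth invariant function on the base, then replacing $\gamma_g$ by $\chi\gamma_g$ defines a $G$-bundle $E^\chi$. It is concordant to $E$, by a concordance that is constant over every invariant set on which $\chi=1$ or the splitting is equivariant. In particular, $E$ is concordant to $E'\oplus E''$.
  \item Let $L$ be a $G$-bundle of rank one with a frame $e$ such that $ge=\ell_g e$ for positive functions $\ell_g$. Then the functions $\ell_g^{\,s}$ define $G$-bundles $L^s$ which form a concordance from $L^0=\uR$ to $L^1=L$.
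 \end{enumerate}
\end{lemma}

\begin{proof}
 In a), the formula defines an action if and only if $\gamma_{gh}=g\gamma_h+\gamma_g h$. This identity is preserved when $\gamma$ is multiplied by an invariant function. The function $1-s+s\chi$ on the product of the base with $[0,1]$ gives the concordance. In b), the identity $\ell_{gh}=(\ell_g\circ h)\,\ell_h$ is preserved by taking real powers.
\end{proof}

The next lemma provides the start of the induction.

\begin{lemma}\label{lem:flag}
 For every closed connected $G$-manifold $M$ there is an equivariant fibre bundle $P\to M$ whose total space is connected and tame.
\end{lemma}

\begin{proof}
 The total space of $\Lambda^nTM\oplus\uR$ has a canonical orientation, which $G$ preserves. Hence the circle bundle $M'\to M$ of rays in this vector bundle is a closed connected $G$-manifold with an invariant orientation. Let $\Fr^+(M')$ be its bundle of positively oriented frames, and let $B$ be the group of upper triangular $(n+1)\times(n+1)$ matrices with positive diagonal. We set $P=\Fr^+(M')/B$. This is a bundle over $M'$ with fibre $\SO(n+1)$, so $P$ is closed and connected.

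 The bundle $TP$ is an extension of the pullback of $TM'$ by the vertical tangent bundle. These two bundles are associated to the $G$-equivariant principal $B$-bundle $\Fr^+(M')\to P$ by the representations $\R^{n+1}$ and $\mathfrak{gl}_{n+1}(\R)/\mathfrak b$. Each representation has a complete $B$-invariant flag, and $B$ acts on the successive quotients by positive characters. Thus $TP$ is an iterated extension of line bundles with invariant orientations. By Lemma \ref{lem:basic} it is concordant to a trivial bundle.
\end{proof}

Inert bundles are convenient for gluing, whereas trivial ones are needed to match normal bundles. We can pass from the former to the latter without losing connectivity.

\begin{lemma}\label{lem:normalise}
 Let $Y$ be a tame $k$-connected $G$-manifold. Then $Y$ embeds equivariantly into a closed $k$-connected $G$-manifold $Y'$ of even dimension such that $TY'$ is concordant to a trivial bundle.
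\end{lemma}

\begin{proof}
 Let $TY$ be concordant to the inert bundle $\xi$, and let $\xi^\perp$ be an inert complement. Put $\eta=\xi^\perp\oplus\uR^a$ with $a\geq k+2$, and let $S(\eta)$ be the unit sphere bundle for an invariant metric. We omit pullbacks from the notation. The sum of $\uR$ and the vertical tangent bundle of $S(\eta)$ is $\eta$. By Lemma \ref{lem:basic} a), $TS(\eta)\oplus\uR$ is therefore concordant to $\xi\oplus\eta\cong\uR^c$, where $c\geq2$.

 Take an odd number $b>k$, write $T\bS^b=\uR\oplus\zeta$ and set $Y'=S(\eta)\times\bS^b$. Then $TY'$ is concordant to $\uR^c\oplus\zeta$. This bundle is pulled back from $\bS^b$, where it is trivial since $c\geq 2$. The fibres of $Y'\to Y$ are $k$-connected. A unit vector in $\R^a$ and a point of $\bS^b$ give an equivariant section, and the parity of $\dim Y'$ is adjusted by the choice of $a$.
\end{proof}

\section{Gluing actions along invariant submanifolds}\label{sec:glue}

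We now develop the surgery. In this section $Z$ is a closed $G$-manifold, possibly disconnected, and $X\subseteq Z$ is a closed invariant submanifold with normal bundle $\nu$. The codimension $q\geq1$ of $X$, and the ranks of bundles over or near $X$, may vary from component to component.

\begin{remark}\label{rem:blowup}
 Choose a Euclidean metric on $\nu$ and a tubular neighbourhood of $X$. Neither is assumed to be invariant. Polar coordinates in $\nu$ define the \emph{blow-up} $\beta\colon W\to Z$. Here $W$ is a compact manifold with interior $Z\setminus X$, and its boundary is the sphere bundle $S=S(\nu)$. We extend the radial coordinate to a smooth function $r$ on $W$ that is positive on the interior.

 The action lifts smoothly to $W$. Indeed, for $y\in S$ the normal component of $g(ry)$ is $r$ times a smooth function of $(y,r)$, whose value at $r=0$ is the non-zero vector $gy\in\nu$. The same observation shows that
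 \begin{equation}\label{eq:mu}
  r\circ g=\mu_g\, r
 \end{equation}
 for smooth positive functions $\mu_g$ on $W$, with $\mu_g(y)=|gy|$ on $S$. We denote by $L$ the $G$-bundle of rank one over $W$ that has a frame $e$ with $ge=\mu_g^{-1}e$. By \eqref{eq:mu}, the section $r^{-s}e$ of $L^s$ is invariant over the interior of $W$.
\end{remark}

\begin{remark}\label{rem:modify}
 Let $E$ be a $G$-bundle over $Z$ and $F\subseteq E|_X$ a $G$-subbundle. The sections of $\beta^*E$ whose boundary values lie in $\beta^*F$ are the sections of a vector bundle $E[F]$ over $W$, which equals $E$ over the interior. If $e_1,\dots,e_m$ is a local frame of $E$ whose first $l$ members span $F$ along $X$, then $e_1,\dots,e_l,re_{l+1},\dots,re_m$ is a local frame of $E[F]$. In such frames $g$ acts on $\beta^*E$ and on $E[F]$ by block matrices
 \[
  \begin{pmatrix} g_{11}&g_{12}\\ g_{21}&g_{22}\end{pmatrix}
  \qquad\text{and}\qquad
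  \begin{pmatrix} g_{11}&r g_{12}\\ g_{21}/(\mu_g r)&g_{22}/\mu_g\end{pmatrix}.
 \]
 Since $g_{21}$ vanishes on $S$, the second matrix is smooth. Thus $E[F]$ is a $G$-bundle, and setting $r=0$ gives an exact sequence of $G$-bundles
 \begin{equation}\label{eq:boundary}
  0\to (E/F)\otimes L\to E[F]|_S\to F\to 0.
 \end{equation}
 The same construction applies over $Z\times[0,1]$.

 Polar coordinates show that $TZ[TX]$ is Melrose's bundle $\bT W$, whose sections are the vector fields tangent to the boundary \cite{Mel93}. Near $S$ it is $TS\oplus\R\, r\partial_r$, and over $S$ the action on it is
 \begin{equation}\label{eq:atiyah}
  (\eta,\tau)\mapsto\bigl(Tg(\eta),\ \tau+d\log\mu_g(\eta)\bigr).
 \end{equation}
\end{remark}

\begin{definition}\label{def:taming}
 A \emph{taming} of $(Z,X)$ consists of a concordance $\cE$ from $\cE_0=TZ$ to an inert bundle, together with a $G$-subbundle $\cF\subseteq\cE|_{X\times[0,1]}$ with $\cF_0=TX$, such that
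 \begin{enumerate}[label=(T\arabic*)]
  \item\label{T1} $\cF_1$ extends to a $G$-subbundle of $\cE_1$ over an invariant open neighbourhood of $X$,
  \item\label{T2} the $G$-bundle $\cE_1/\cF_1$ over $X$ is trivial.
 \end{enumerate}
\end{definition}

Suppose that $X$ is the disjoint union of closed invariant submanifolds $X_-$ and $X_+$, and that $\varphi\colon X_-\to X_+$ is an equivariant diffeomorphism. We write $Z_\varphi$ for the space obtained from $Z$ by attaching $X_-\times[0,1]$, along the inclusion at one end and along $\varphi$ at the other.

\begin{theorem}\label{thm:glue}
 Let $(\cE,\cF)$ be a taming of $(Z,X_-\sqcup X_+)$. Assume that $T\varphi$ extends to an isomorphism of $G$-bundles $\cF|_{X_-\times[0,1]}\to\cF|_{X_+\times[0,1]}$ covering $\varphi\times\id$, and that $q\geq k+2$ everywhere. Then there is a tame $G$-manifold $N$ which contains $Z\setminus X$ as an invariant open subset and admits a $(k+1)$-connected map to $Z_\varphi$.
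\end{theorem}

\begin{proof}
 \textbf{Construction of $N$.} The quotient $\cN=\cE/\cF$ over $X\times[0,1]$ is a concordance from $\nu$ to $\cN_1=X\times\R^q$. Choose a metric on $\cN$ that is the given one on $\nu$ and the standard one on $\cN_1$. Let $\theta\colon[-3,0]\to[0,1]$ be smooth, with $\theta=0$ on $[-1,0]$ and $\theta=1$ on $[-3,-2]$. We denote the coordinate on $[-3,0]$ by $\rho$. Let $V$ be the $G$-bundle over $X\times[-3,0]$ with $V_\rho=\cN_{\theta(\rho)}$. The \emph{neck} is its sphere bundle $K=S(V)$, on which $G$ acts by $y\mapsto gy/|gy|$. Its parts over $[-1,0]$ and over $[-3,-2]$ are
 \[
  S\times[-1,0]\qquad\text{and}\qquad C=X\times\bS^{q-1}\times[-3,-2].
 \]
 On each of them $G$ acts through the first factor only.

 By Lemma \ref{lem:flatten}, the union $W^+=W\cup(S\times[-1,0])$ has a smooth structure for which both the action and the collapse $\kappa\colon W^+\to W$ are smooth. Hence $Q=W\cup_S K$ is a compact $G$-manifold with collar $C$. The map $\beta\circ\kappa$ and the projection $K\to X$ combine to a smooth equivariant map $\pi\colon Q\to Z$. Setting $\mu_g(y)=|gy|$ on $K$ extends the functions $\mu_g$, and with them the bundle $L$, smoothly to $Q$. Note that $\mu_g=1$ on $C$.

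 Let $N$ be obtained from $Q$ by identifying $X_-\times\bS^{q-1}\times\{-3\}$ with $X_+\times\bS^{q-1}\times\{-3\}$ via $\varphi\times\id$. The image of $C$ in $N$ has the form $X_-\times D$, where $D$ is the product of $\bS^{q-1}$ with an interval and $G$ acts trivially on $D$. So $N$ is a closed $G$-manifold.\medskip

 \textbf{The homotopy type of $N$.} Attach $X\times\bD^q$ to $Q$ along $\partial Q$ and call the result $Z'$. As a vector bundle, $V$ is isomorphic to $\nu\times[-3,0]$. Thus $K\cup(X\times\bD^q)$ is a mapping cylinder of $S\to X$, and $\pi$ extends to a homotopy equivalence $Z'\to Z$ that is the projection on $X\times\bD^q$. Let $N'$ be the quotient of $Z'$ that identifies $X_-\times\bD^q$ with $X_+\times\bD^q$. These two subspaces are disjoint and their inclusions are cofibrations, so $N'\simeq Z_\varphi$. On the other hand, $N'$ arises from $N$ by attaching $X_-\times\bD^q$ along $X_-\times\bS^{q-1}$, that is, by attaching cells of dimension at least $k+2$. Hence $N\to N'$ is $(k+1)$-connected.\medskip

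 \textbf{Tameness of $N$.} We construct concordances from $TQ$ through $G$-bundles $T_1,T_2,T_3$ to $T_4=\pi^*\cE_1$. Over $C$ we have $TQ=TX\oplus TD$. All our concordances will be constant over $C$, except for the third, which will be $\cF\oplus TD$ there. By the assumption on $\varphi$ they all descend to $N$. The bundle on $N$ obtained from $T_4$ is inert over the interior of $Q$ and over $X_-\times D$. Functions of $\rho$ provide an invariant partition of unity, so this bundle is inert by Remark \ref{rem:inert}. It therefore suffices to carry out the four steps.

 We first fix some choices. By \ref{T1} there are an invariant open neighbourhood $U$ of $X$ and an equivariant decomposition $\cE_1|_U=A\oplus A^\perp$ with $A|_X=\cF_1$. Then $A^\perp|_X\cong\cN_1$ and
 \begin{equation}\label{eq:split}
  \cE_1[\cF_1]=A\oplus(A^\perp\otimes L)\qquad\text{over }\beta^{-1}(U).
 \end{equation}
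 Choose a splitting of the sequence \eqref{eq:boundary} for $\cE[\cF]$ over $S\times[0,1]$ which at $s=1$ is the equivariant splitting given by \eqref{eq:split}. Let $\chi$ be a smooth function of $\rho$ with $\chi=1$ near $0$ and $\chi=0$ on $[-3,-1/2]$.

 \emph{Step 1.} Choose a splitting of $0\to\ker d\rho\to TK\to\uR\to0$ that is the product splitting over $S\times[-1,0]$ and over $C$. By Lemma \ref{lem:basic} a), we can deform $TQ$ over $K$ to the direct sum $\ker d\rho\oplus\uR$, without changing it over $W^+$ and $C$. Next, for $s\in[0,1]$ let $g$ act on $\ker d\rho\oplus\R$ by
 \begin{equation}\label{eq:neck}
  (\eta,\tau)\mapsto\bigl(Tg(\eta),\ \tau+\psi(s)\,d\log\mu_g(\eta)\bigr),\qquad \psi(s)=s^2e^{1-1/s},\quad\psi(0)=0.
 \end{equation}
 This is an action because $\mu_{gh}=(\mu_g\circ h)\mu_h$, and it does not depend on $s$ over $C$. By Lemma \ref{lem:tangent}, its restriction to $S\times[-1,0]$ extends to a concordance from $TW^+$ to $\kappa^*(\bT W)$.

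 At $s=1$ we arrive at a bundle $T_1$ which is $\kappa^*(TZ[TX])$ over $W^+$. Over the slice $S(V_\rho)$ it is $T(V_\rho\setminus 0)/\R_{>0}$, where $\tau$ is the coefficient of the Euler vector field. The element $g$ maps a vertical vector $\xi$ at the unit vector $y$ to $g\xi/|gy|$. So there is an exact sequence
 \begin{equation}\label{eq:neckseq}
  0\to V\otimes L\to T_1|_K\to TX\to0,
 \end{equation}
 which over $S\times[-1,0]$ is the pullback of \eqref{eq:boundary}.

 \emph{Step 2.} Choose a splitting of \eqref{eq:neckseq} that is the product splitting over $C$, and over $S\times[-1,0]$ is the splitting fixed above for $s=0$. Let $T_2$ be equal to $T_1$ over $W$ and to $(T_1|_K)^\chi$ over $K$. By Lemma \ref{lem:basic} a), it is concordant to $T_1$ by a concordance that is constant over $C$.

 \emph{Step 3.} Over $W^+\times[0,1]$ take the bundle $\kappa^*(\cE[\cF])$. Its part over $S\times[-1,0]\times[0,1]$ is an extension of $\cF$ by $\cN\otimes L$, which we rescale by $\chi$ as in Lemma \ref{lem:basic} a). Over the part $\rho<-1/2$ of $K\times[0,1]$ take the bundle
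 \[
  \cF_s\oplus\bigl(\cN_{s+(1-s)\theta(\rho)}\otimes L\bigr).
 \]
 For $-1<\rho<-1/2$ both bundles are $\cF_s\oplus(\cN_s\otimes L)$, so together they form a concordance over $Q$. It starts at $T_2$. Over $C$ the second summand is $\cN_1\otimes L=TD$ for all $s$, as required. The concordance ends at a bundle $T_3$ which is $\cE_1[\cF_1]$ over $W$ and, by our choice of splitting, $\cF_1\oplus(\cN_1\otimes L)$ over all of $K$.

 \emph{Step 4.} By \eqref{eq:split}, the bundle $T_3$ is glued from $A\oplus(A^\perp\otimes L)$ over $\pi^{-1}(U)$ and $\cE_1$ over $Z\setminus X$. On the overlap $U\setminus X$ these are identified by the invariant frame $r^{-1}e$ of $L$. Replacing $L$ by $L^{1-s}$, and this frame by $r^{s-1}e$, gives a concordance from $T_3$ to $\pi^*\cE_1$. It is constant over $C$, because $\mu_g=1$ there.
\end{proof}

\section{Construction of highly connected manifolds with an action}\label{sec:construct}

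We now describe the gluing pattern that raises the connectivity by one. For a closed manifold $Y$ and $p\in\{2,3\}$, let $Y_p\to\bS^1$ be the mapping torus of the cyclic permutation of the factors of $Y^p$. It contains the diagonal $Y\times\bS^1$, and we identify $Y^p$ with one fibre. Define embeddings $\iota_p\colon Y^2\to Y^p\subseteq Y_p$ by
\[
 \iota_2(x,y)=(x,y),\qquad \iota_3(x,y)=(x,y,y).
\]
Set $A_p=Y_p\cup_{Y\times\bS^1}(Y\times\bD^2)$, and let $H(Y)$ be the double mapping cylinder of
\[
 A_2\xleftarrow{\ \iota_2\ }Y^2\xrightarrow{\ \iota_3\ }A_3 .
\]

\begin{lemma}\label{lem:homotopy}
 If $k\geq1$ and $Y$ is $(k-1)$-connected, then $H(Y)$ is $k$-connected.
\end{lemma}

\begin{proof}
 We use base points on the diagonals. The group $\pi_1(Y_p)$ is $\pi_1(Y)^p\rtimes\Z$, where the generator of $\Z$ permutes the factors cyclically. Attaching $Y\times\bD^2$ kills this generator. So the inclusions of the $p$ factors all induce the same homomorphism $a_p\colon\pi_1(Y)\to\pi_1(A_p)$, and $a_p$ is surjective. By van Kampen's theorem, $\pi_1(H(Y))$ is generated by the images of $a_2$ and $a_3$. The elements $(\gamma,1)$ and $(1,\gamma)$ of $\pi_1(Y^2)$ impose the relations
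 \[
  a_2(\gamma)=a_3(\gamma)\qquad\text{and}\qquad a_2(\gamma)=a_3(\gamma)^2.
 \]
 Hence $H(Y)$ is simply connected. This settles the case $k=1$.

 Let $k\geq2$ and $\Lambda=H_k(Y;\Z)$. By the Wang sequence, $H_1(Y_p)=\Z$ and $H_i(Y_p)=0$ for $1<i<k$. Moreover, $H_k(Y_p)\cong\Lambda$, and the map from $H_k(Y^p)=\Lambda^p$ is the sum. The group $H_i(A_p,Y_p)\cong H_{i-2}(Y)$ vanishes for all $i\leq k+1$ other than $i=2$, and for $i=2$ it maps isomorphically onto $H_1(Y_p)$. Therefore $\widetilde H_i(A_p)=0$ for $i<k$ and $H_k(A_p)\cong\Lambda$. In the Mayer--Vietoris sequence of $H(Y)$, the map $H_k(Y^2)\to H_k(A_2)\oplus H_k(A_3)$ is
 \[
  \Lambda^2\to\Lambda^2,\qquad (u,v)\mapsto(u+v,\,u+2v).
 \]
 This is an isomorphism, so $\widetilde H_i(H(Y))=0$ for $i\leq k$. The Hurewicz theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:step}
 For $k\geq1$, every tame $(k-1)$-connected $G$-manifold $Y$ embeds equivariantly into a tame $k$-connected $G$-manifold.
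\end{proposition}

\begin{proof}
 By Lemma \ref{lem:normalise} we may assume that $m=\dim Y$ is even and that there is a concordance $\cT$ from $TY$ to $\uR^m$. Consider
 \[
  Z=(Y\times\bS^{b})\ \sqcup\ (Y_2\times\bS^{b_2})\ \sqcup\ (Y_3\times\bS^{b_3})\ \sqcup\ (Y\times\bS^{b}),
 \]
 where $b,b_2,b_3\geq k+3$ are chosen so that all four components have the same dimension. Let $X$ be the union of the following six disjoint invariant submanifolds, all of codimension at least $k+2$:
 \begin{itemize}
  \item in each copy of $Y\times\bS^b$, the product $Y\times\bS^1$ of $Y$ with a great circle;
  \item in each $Y_p\times\bS^{b_p}$, the diagonal $Y\times\bS^1$ placed at the north pole of $\bS^{b_p}$;
  \item in each $Y_p\times\bS^{b_p}$, the submanifold $\iota_p(Y^2)$ placed at the south pole of $\bS^{b_p}$.
 \end{itemize}
 Let $\varphi$ match the copies of $Y\times\bS^1$ in the first and second components, those in the third and fourth components, and the two copies of $Y^2$.

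 We construct a taming. Over $Y\times\bS^b$ take $\cE=\cT\oplus T\bS^b$ and $\cF=\cT\oplus T\bS^1$. The line field $T\bS^1$ extends to a neighbourhood of the great circle, and the normal bundle of this circle is trivial. So \ref{T1} and \ref{T2} hold.

 The $p$-fold external sum of $\cT$ is a concordance over $Y^p$, and the cyclic permutation lifts to it. It thus defines a concordance $\cT^{(p)}$ over $Y_p$. Over $Y_p\times\bS^{b_p}$ we take
 \[
  \cE=\cT^{(p)}\oplus T\bS^1\oplus T\bS^{b_p}.
 \]
 Then $\cE_0$ is the tangent bundle. The bundle $\cT^{(p)}_1$ is the pullback of the flat bundle over $\bS^1$ with fibre $(\R^m)^p$ and cyclic monodromy, so $\cE_1$ is inert.

 Along the diagonal, let $\cF$ be the sum of $T\bS^1$ and the diagonal copy of $\cT$ in $\cT^{(p)}$. At $s=1$ this extends over the northern hemisphere, by means of the diagonal in $(\R^m)^p$. The quotient $\cE_1/\cF_1$ is pulled back from a vector bundle over $\bS^1$ whose monodromy has determinant $(-1)^{(p-1)m}=1$. It is therefore trivial. Along $\iota_p(Y^2)$, let $\cF$ be the external sum of two copies of $\cT$, embedded by the same formula as $\iota_p$. At $s=1$ this is a constant subspace of $(\R^m)^p$. It has trivial quotient, and it extends over the part of $Y_p\times\bS^{b_p}$ lying over an arc of $\bS^1$ and the southern hemisphere. Thus $(\cE,\cF)$ is a taming, and submanifolds matched by $\varphi$ carry the same bundle $\cF$.

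 Theorem \ref{thm:glue} yields a tame $G$-manifold $N$ and a $(k+1)$-connected map $N\to Z_\varphi$. Replace each of the spheres $\bS^b$, $\bS^{b_p}$ by the disc that it bounds. This attaches to $Z_\varphi$ only cells of dimension greater than $k+1$, and the result is homotopy equivalent to $H(Y)$. By Lemma \ref{lem:homotopy}, $N$ is $k$-connected. It contains $Y\times\{z\}$ for each $z\in\bS^b$ off the great circle.
\end{proof}

\begin{theorem}\label{thm:general}
 Let $G$ act smoothly and faithfully on a closed connected manifold $M$, and let $k\in\N$. Then $G$ acts smoothly and faithfully on a closed, parallelisable and $k$-connected manifold $N$.
\end{theorem}

\begin{proof}
 Start with the manifold $P$ from Lemma \ref{lem:flag}, apply Proposition \ref{prop:step} $k$ times, and finish with Lemma \ref{lem:normalise}. The tangent bundle of the resulting closed $k$-connected $G$-manifold $N$ is concordant to a trivial bundle, so $N$ is parallelisable. The action is faithful because $P$ embeds equivariantly into $N$ and maps equivariantly onto $M$.
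\end{proof}

Theorem \ref{thm:A} is the case $G=\Diff(M)$.

\section{Fibrations and branched coverings associated to an action}\label{sec:fibre}

It remains to prove Theorems \ref{thm:B} and \ref{thm:C}. From now on $M$ is closed and connected of dimension $n\geq1$. Equivariant maps and fibre bundles are linked by the following standard observation.

\begin{lemma}\label{lem:bundle}
 Let $\Diff_0(M)$ act continuously on a non-empty space $T$. Then every continuous equivariant map $f\colon T\to M$ is a topological fibre bundle.
\end{lemma}

\begin{proof}
 For $x\in M$ the evaluation $\Diff_0(M)\to M$, $g\mapsto g(x)$, is a surjective submersion, see for instance \cite[Section 2]{SW16}. Let $\sigma$ be a continuous section of it over a neighbourhood $U$ of $x$. Then $(u,t)\mapsto\sigma(u)t$ is a homeomorphism $U\times f^{-1}(x)\to f^{-1}(U)$ over $U$.
\end{proof}

\begin{example}
 Equivariant maps to $M$ can already fail to exist in dimension $2n$. Blow up the diagonal in $M\times M$, divide by the free involution that exchanges the factors, and double the result using Lemma \ref{lem:flatten}. The stabiliser in $\Diff_0(M)$ of an unordered pair of distinct points fixes no point of $M$, so this closed manifold has no equivariant map to $M$. However, the double of the blow-up itself is a two-sheeted covering that has one. Theorem \ref{thm:B} rules out any repair of this kind.
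\end{example}

The last step in the next proof is an argument of Gottlieb \cite{Got69}. For the rational homotopy theory we refer to \cite{FHT01}.

\begin{lemma}\label{lem:nofibre}
 A closed $(2n-1)$-connected manifold $N$ is not a topological fibre bundle over any manifold $B$ with $1\leq\dim B\leq n$.
\end{lemma}

\begin{proof}
 Suppose that it is. As $N$ is simply connected, the projection lifts to a fibration $N\to\widetilde B$ over the universal covering. In particular $\widetilde B$ is closed. The fibre $\Phi$ of the lift is path-connected. Its cohomology vanishes in high degrees, since $\Phi\times\R^{\dim B}$ is homeomorphic to an open subset of $N$.

 We claim that $\pi_{2i+1}(\widetilde B)\otimes\Q\neq0$ for some $1\leq i\leq n-1$. Otherwise the minimal model of $\widetilde B$ has no non-zero element of odd degree less than $2n$. The top cohomology of $\widetilde B$ is non-zero, so a generator of lowest degree has degree at most $n$. It is closed and of even degree. One of its powers has degree in $(n,2n]$ and cannot be exact. This contradicts $\dim B\leq n$ and proves the claim.

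 The rational Hurewicz map of a loop space is injective by the Cartan--Serre theorem. Hence some map $\bS^{2i}\to\Omega\widetilde B$ is non-zero on $H_{2i}(\,\cdot\,;\Q)$. The map $\Omega\widetilde B\to\Phi$ is $(2n-1)$-connected, so the composite $\alpha\colon\bS^{2i}\to\Phi$ is also non-zero on $H_{2i}(\,\cdot\,;\Q)$. The holonomy action of $\Omega\widetilde B$ on $\Phi$ gives a map $a\colon\bS^{2i}\times\Phi\to\Phi$ whose restrictions to the two factors are homotopic to $\alpha$ and to the identity. Choose $u\in H^{2i}(\Phi;\Q)$ with $\omega=\alpha^*u\neq0$. Then $a^*u=1\otimes u+\omega\otimes1$, and therefore
 \[
  a^*(u^j)=1\otimes u^j+j\,\omega\otimes u^{j-1}.
 \]
 By induction $u^j\neq0$ for all $j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
 For a), apply Theorem \ref{thm:A} with $k=2n-1$, and then Lemmas \ref{lem:nofibre} and \ref{lem:bundle}. For b), replace $K$ by a homotopy equivalent finite simplicial complex and embed it in a Euclidean space of large dimension. The boundary of a smooth regular neighbourhood is a closed manifold with a $k$-connected map to $K$. Give it the trivial action and multiply it by the manifold from Theorem \ref{thm:A}.
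\end{proof}

We turn to Theorem \ref{thm:C} and assume its hypotheses for the rest of the section. Let $\cV(M)$ be the Lie algebra of vector fields, and let $\cV_c(U)$ consist of those with compact support in the open set $U$.

\begin{remark}\label{rem:derived}
 The action is continuous, the flow of each $\xi\in\cV(M)$ acts on $N$ as the flow of a vector field $\lambda(\xi)$, and $\lambda\colon\cV(M)\to\cV(N)$ is a non-zero homomorphism of Lie algebras.

 Apart from $\lambda\neq0$, this is clear for a smooth action. Suppose instead that $N$ is closed. The group $\Diff_0(M)$ is simple \cite{Thu74b} and uncountable, while $\pi_0(\Diff(N))$ is countable. So the action is given by a homomorphism to $\Diff_0(N)$. Every such homomorphism is continuous \cite[Theorem 1.2]{Hur15}, and a continuous one-parameter group of diffeomorphisms is a smooth flow \cite{BM45}. This defines $\lambda$. It respects sums and brackets because the Trotter product formula and the commutator formula hold in the diffeomorphism group of a closed manifold \cite{Glo16}. In either case, $\lambda=0$ would put all flows into the kernel of the action, which would then be trivial by simplicity.
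\end{remark}

For $y\in N$, let $\fh_y$ be the set of all $\xi\in\cV(M)$ with $\lambda(\xi)(y)=0$. Let $\fk_y\subseteq\fh_y$ consist of those $\xi$ for which the first derivative of $\lambda(\xi)$ at $y$ vanishes as well. Both subspaces have finite codimension, and
\[
 [\fh_y,\fk_y]\subseteq\fk_y,\qquad[\fk_y,\cV(M)]\subseteq\fh_y .
\]
We define $F(y)\subseteq M$ to be the set of common zeros of all elements of $\fh_y$. The next lemma is an infinitesimal counterpart of the finiteness statement in \cite{CM23}. Its proof is in the tradition of Shanks and Pursell \cite{SP54}.

\begin{lemma}\label{lem:support}
 The set $F(y)$ has at most $d$ elements, and $\cV_c(M\setminus F(y))\subseteq\fk_y$.
\end{lemma}

\begin{proof}
 For distinct $x_1,\dots,x_j\in F(y)$, evaluation maps $\cV(M)/\fh_y$ onto $\bigoplus_iT_{x_i}M$. Hence $jn\leq\dim N$.

 Let $x\notin F(y)$ and choose $\xi\in\fh_y$ with $\xi(x)\neq0$. Take a coordinate cube around $x$ on which $\xi=\partial_1$, and a smaller open cube $U$ around $x$. The operator $\operatorname{ad}\xi$ acts on the finite-dimensional space $\cV(M)/\fk_y$, so there is a monic polynomial $p$ with $p(\operatorname{ad}\xi)\cV(M)\subseteq\fk_y$. The ordinary differential equation $p(\partial_1)\eta=\eta'$ can be solved on the larger cube for every $\eta'$. Cutting off solutions outside $U$, we see that $\fk_y$ contains vector fields that agree on $U$ with $\partial_1$ and with $x_1\partial_1$. For $\eta=f\partial_i\in\cV_c(U)$ we have
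 \[
  [\partial_1,x_1\eta]-[x_1\partial_1,\eta]=(1+\delta_{1i})\,\eta .
 \]
 Thus $\cV_c(U)\subseteq[\fk_y,\cV_c(U)]$. This gives first $\cV_c(U)\subseteq\fh_y$, and then $\cV_c(U)\subseteq[\fk_y,\fh_y]\subseteq\fk_y$. A partition of unity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
 Conjugating flows shows that $\fh_{gy}=g_*\fh_y$, so $F$ is equivariant.

 We first show that $F$ is lower semicontinuous. Let $U$ be an open set containing a point $x\in F(y)$, and choose $\xi\in\cV_c(U)$ with $\xi(x)\neq0$. Then $\lambda(\xi)$ does not vanish at $y$, nor at any nearby point $y'$. By Lemma \ref{lem:support}, $F(y')$ meets $U$.

 For upper semicontinuity we use a local form of Thurston's stability argument \cite{Thu74a}. Suppose that $y_j\to y$ and that points $z_j\in F(y_j)$ converge to some $x\notin F(y)$. Passing to a subsequence, we may assume that the sets $F(y_j)$ converge to a finite set $F'$. Choose a coordinate neighbourhood $U$ of $x$ that is disjoint from $F(y)$ and meets $F'$ only in $x$. Choose $\xi_0,\xi_1,\xi_2\in\cV_c(U)$ with $\xi_i=x_1^i\partial_1$ near $x$. The three vector fields
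 \[
  [\xi_0,\xi_1]-\xi_0,\qquad[\xi_0,\xi_2]-2\xi_1,\qquad[\xi_1,\xi_2]-\xi_2
 \]
 have supports disjoint from $F'$. By Lemma \ref{lem:support} they lie in $\fh_{y_j}$ for large $j$. In a chart of $N$ around $y$, set
 \[
  \delta_j=\max_i|\lambda(\xi_i)(y_j)|,\qquad\varepsilon_j=\max_i\|D\lambda(\xi_i)(y_j)\| .
 \]
 Evaluating the three relations at $y_j$ gives $\delta_j\leq2\varepsilon_j\delta_j$. Since $\xi_i\in\fk_y$, we have $\varepsilon_j\to0$. Hence $\delta_j=0$ for large $j$, and so $\xi_0\in\fh_{y_j}$. This contradicts $\xi_0(z_j)\neq0$.

 The two semicontinuity properties show that $\{y\mid F(y)=\emptyset\}$ is closed and open. It is not all of $N$, by Lemma \ref{lem:support} and $\lambda\neq0$. So it is empty, and $F$ is a continuous map to $\exp_d(M)$. The projection $\widehat N\to N$ is therefore surjective and at most $d$-to-one. It is open by lower semicontinuity. It is closed because $\widehat N$ is closed in $N\times M$ and $M$ is compact. Finally, $\widehat N\to M$ is a fibre bundle by Lemma \ref{lem:bundle}.
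\end{proof}

Although no low-degree homotopy of $M$ needs to survive in $N$, some global properties do.

\begin{corollary}\label{cor:sphere}
 In the situation of Theorem \ref{thm:C} the following hold.
 \begin{enumerate}
  \item If $M$ has $j$ pointwise linearly independent vector fields, then so has $N$. In particular, if $N$ is closed and $\chi(M)=0$, then $\chi(N)=0$.
  \item If $M$ is a torus of dimension at least two, then $N$ is not a homology sphere.
 \end{enumerate}
\end{corollary}

\begin{proof}
 As $F(y)\neq\emptyset$, a vector field without zeros lies in no $\fh_y$. Applying this to all non-trivial linear combinations of the given vector fields proves a). For b), let $p>d$ be a prime. A translation of order $p$ preserves no non-empty set with at most $d$ elements. Hence a group $(\Z/p)^2$ of translations acts freely on $N$. By a theorem of Smith \cite{Smi44}, this group does not act freely on a homology sphere.
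\end{proof}

\begin{problem}
 \begin{enumerate}
  \item The dimension of the manifolds that we construct grows exponentially in $k$. What is the least dimension of a closed $k$-connected manifold on which $\Diff_0(M)$ acts non-trivially?
  \item For which $M$ does $\Diff_0(M)$ act smoothly and non-trivially on some sphere?
 \end{enumerate}
\end{problem}

\appendix

\section{Flattening an action along the boundary}

Here we supply the two analytic facts used in Theorem \ref{thm:glue}. The first is the flattening trick of Muller and Tsuboi, see \cite{Tsu84}, which Parkhe \cite{Par15} used to glue group actions. We include the short proof because its formulae are needed for the second fact, which controls the tangent bundle.

Let $W$ be a compact $G$-manifold with boundary $S$, and let $(y,r)$ be collar coordinates. Near $S$ the action has the form
\[
 g(y,r)=\bigl(g_S(y,r),\ \mu_g(y,r)\,r\bigr)
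\]
with $g_S$ and $\mu_g>0$ smooth. Set $W^+=W\cup(S\times[-1,0])$, where $G$ acts on $S\times[-1,0]$ through the first factor. Let $\rho$ be the second coordinate on $S\times[-1,0]$, and extend it to a neighbourhood of $S$ in $W$ by
\[
 r=\exp(-\exp(1/\rho)),\qquad\rho>0 .
\]
We give $W^+$ the smooth structure in which $(y,\rho)$ are coordinates near $S$. A smooth function on $\{\rho\geq0\}$ is called \emph{flat} if it vanishes to infinite order along $\rho=0$. The functions
\[
 r,\qquad v=e^{-1/\rho}=-1/\log r,\qquad w=\rho^2v\qquad\text{and}\qquad r/w
\]
are all flat. Moreover, $r\partial_r=w\,\partial_\rho$.

\begin{lemma}\label{lem:flatten}
 The action on $W^+$ is smooth. The equivariant map $\kappa\colon W^+\to W$ that is the identity on $W$ and the projection on $S\times[-1,0]$ is smooth. For each $g$, the function $(w\circ g)/w-1$ is flat.
\end{lemma}

\begin{proof}
 Since $r$ is flat, $\kappa$ is smooth, and $g_S(y,r)$ differs from $g_S(y,0)$ by a flat function in local coordinates. From $\log(r\circ g)=\log r+\log\mu_g$ we obtain
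 \[
  \frac{v\circ g}{v}=\frac1{1-v\log\mu_g},\qquad
  \frac{\rho\circ g}{\rho}=\frac{1}{1+\rho\log(1-v\log\mu_g)} .
 \]
 Both quotients differ from $1$ by flat functions, and hence so does $(w\circ g)/w$. Along $S$, the action on $\{\rho\geq0\}$ thus agrees to infinite order with the action on $\{\rho\leq 0\}$.
\end{proof}

\begin{lemma}\label{lem:tangent}
 There is a concordance from $TW^+$ to $\kappa^*(\bT W)$ whose restriction to $S\times[-1,0]$ is $TS\oplus\R$ with the action \eqref{eq:neck}. The summand $\R$ is spanned by $\partial_\rho$ for $s=0$ and by $r\partial_r$ for $s=1$.
\end{lemma}

\begin{proof}
 Over the interior of $W$ we take the constant concordance given by the tangent bundle. We extend it across $S$ by specifying coordinates in the fibres. For small $\rho>0$ and $s\in[0,1]$ set $m=w(\rho)+\psi(s)$, and assign to the vector $\eta+\tau\,r\partial_r$ the coordinates $(\eta,m\tau)\in TS\oplus\R$. For $s=0$ these are its coordinates in $TW^+$. For $s=1$ the function $m-1$ is flat, so the coordinates define the bundle $\kappa^*(\bT W)$. We have to show that, in these coordinates, the action extends smoothly to $\{\rho\geq0\}\times[0,1]$ and differs from \eqref{eq:neck} by flat functions.

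 The matrix of the action is
 \begin{equation}\label{eq:matrix}
  \begin{pmatrix}
   \partial_yg_S&\dfrac rm\,\partial_rg_S\\[2ex]
   (m\circ g)\,\partial_y\log\mu_g&\quad\dfrac{m\circ g}{m}\,(1+r\partial_r\log\mu_g)
  \end{pmatrix}.
 \end{equation}
 Its first column has the required form, because $m\circ g-\psi(s)=w\circ g$ is flat. For the second column put $f=w/m$, so that
 \begin{equation}\label{eq:factor}
  \frac rm=\frac rw\,f,\qquad\frac{m\circ g}{m}-1=\Bigl(\frac{w\circ g}{w}-1\Bigr)f .
 \end{equation}
 The function $f$ is smooth for $\rho>0$ and $s\in[0,1]$, and $0<f\leq1$. We claim that each of its partial derivatives is bounded by a constant times a power of $1/\rho$, uniformly in $s$.

 By continuity it suffices to consider $s>0$. Let $h(t)=-\log w(t)=1/t-2\log t$. On $(0,1]$ we have $1/t\leq h(t)\leq3/t$, and each derivative of $h$ is bounded by a constant times a power of $h$. Now
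 \[
  f=\frac1{1+e^{-z}},\qquad\text{where } z=h(s)-h(\rho)-1 .
 \]
 All derivatives of positive order of $1/(1+e^{-z})$ with respect to $z$ are $O(e^{-|z|})$, and $h(s)\leq h(\rho)+1+|z|$. By the chain rule, each partial derivative of $f$ of positive order is therefore bounded by
 \[
  c\,e^{-|z|}\bigl(h(\rho)+1+|z|\bigr)^l\leq c'\rho^{-l}
 \]
 for suitable constants $c$, $c'$ and $l$. This proves the claim.

 Consequently, the product of $f$ with a flat function extends smoothly to $\rho=0$ and is flat. This applies to both expressions in \eqref{eq:factor}, the second by Lemma \ref{lem:flatten}. So the second column of \eqref{eq:matrix} differs from $(0,1)^{T}$ by flat functions, as required.
\end{proof}

\end{document}
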